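\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A parabolic free transmission problem without flatness]{A parabolic free transmission problem: regularity of the free boundary without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two heat equations with different diffusivities, coupled by continuity of the flux across the zero set of the solution. Kriventsov and Soria-Carro proved that this free boundary is smooth when the solution is close to a linear function. We remove the flatness hypothesis. For almost every member of an increasing family of solutions in $\R^n\times\R$, the free boundary is smooth outside a set of parabolic Hausdorff dimension at most $n-\vep$. If the diffusivities are close to each other, we obtain the optimal bound $n-1$. For every solution, we show that Lipschitz free boundaries are smooth, and that the bound $n-\vep$ holds for the singular points at which the vanishing order is less than two. No monotonicity formula or unique continuation property is used.
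\end{abstract}

\maketitle

\section{Introduction}

Let $a_+,a_->0$ be distinct constants. We are concerned with the problem
\begin{equation}\label{FBP}
\begin{cases}
a_+u_t-\Delta u=0 & \text{in } \{u>0\},\\
a_-u_t-\Delta u=0 & \text{in } \{u<0\},\\
|\nabla u^+|=|\nabla u^-| & \text{on } F(u):=\{u=0\},
\end{cases}
\end{equation}
in an open set $O\subset\R^n\times\R$. Its viscosity solutions are exactly the continuous distributional solutions of
\begin{equation}\label{weak}
\partial_t\beta(u)=\Delta u,\qquad \beta(s)=a_+s^+-a_-s^-
\end{equation}
(Proposition~\ref{prop:equiv}), and we simply call them \emph{solutions}. A point of $F(u)$ is \emph{regular} if, near that point and after a rotation in $x$, the set $F(u)$ is a graph $x_n=g(x',t)$ with $g\in C^\infty$. The remaining points of $F(u)$ form the \emph{singular set} $\Sigma(u)$. We write $\dim$ for the parabolic Hausdorff dimension. Thus $\dim\R^{n+1}=n+2$, and a smooth free boundary has dimension $n+1$.

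Equation \eqref{weak} describes heat flow in a material whose conductivity jumps at a given temperature. It is also the fast reaction limit for two species that diffuse at different rates \cite{E,DHMP}. In that context, Tonegawa \cite{T} proved a partial regularity theorem which says, roughly, that the interface is smooth where the gradient does not degenerate. Weiss \cite{W} estimated the dimension of the free boundary in an elliptic two-phase obstacle-type problem and gave an application to \eqref{weak}. Our starting point is the theorem of Kriventsov and Soria-Carro \cite{KS}: if a viscosity solution satisfies
\begin{equation}\label{flat}
|u-x_n|\le\bar\delta(n,a_+,a_-)
\end{equation}
in the unit cylinder, then its free boundary is locally smooth. Casey, Mihaila, Soria-Carro, and Torres-Latorre \cite{CMST} recently proved $C^{1,\alpha}$ regularity at nondegenerate points for a fully nonlinear problem of the same type, and left the singular set as an open problem. To our knowledge, no estimate for the whole singular set of \eqref{FBP} was available for $n\geq2$, even for generic solutions.

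For linear equations with Lipschitz coefficients, singular sets are studied through frequency monotonicity and unique continuation; see \cite{HL,HKM}. Neither tool is known for \eqref{FBP}. Moreover, solutions need not be Lipschitz in time \cite{CS} or in space \cite[Section 8]{KS}.

Our goal is to describe $F(u)$ without assuming \eqref{flat}. We call a family of solutions $\{u^\lambda\}_{\lambda\in(0,1)}$ in $O$ \emph{increasing} if $u^\lambda$ is nondecreasing in $\lambda$ and, for each cylinder $Q\Subset O$,
\[
\frac{d}{d\lambda}\int_Qu^\lambda>0\quad\text{for a.e. }\lambda .
\]

\begin{thm}[Generic regularity]\label{thm1}
There is $\vep=\vep(n,a_+/a_-)\in(0,1]$ such that every increasing family of solutions satisfies
\[
\dim\Sigma(u^\lambda)\le n-\vep\quad\text{for a.e. }\lambda .
\]
Moreover, there is $\eta(n)>0$ such that, if $|a_+/a_--1|\le\eta(n)$, then
\[
\dim\Sigma(u^\lambda)\le n-1\quad\text{for a.e. }\lambda .
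\]
\end{thm}

The value $n-1$ cannot be lowered for any $a_\pm$, and exceptional values of $\lambda$ do occur; see Section~\ref{sec:examples}. The theorem applies to arbitrary continuous data, for almost every choice of the transition temperature.

\begin{cor}\label{cor1}
Let $\Omega$ be a smooth bounded domain, let $g$ be continuous on the parabolic boundary of $\Omega\times(0,t_1)$, and let $u^\lambda$ be the solution with data $g+\lambda$. Then the conclusions of Theorem~\ref{thm1} hold for a.e.\ $\lambda\in\R$. For these $\lambda$, almost every time slice of $\Sigma(u^\lambda)$ is empty if $n\le2$, and has Hausdorff dimension at most $n-2-\vep$ if $n\ge3$.
\end{cor}

The next two theorems hold for every solution and all $a_\pm$. The first replaces \eqref{flat} by necessary and sufficient conditions that involve no smallness.

\begin{thm}[Lipschitz free boundaries are smooth]\label{thm2}
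Let $u$ be a solution in $O$. There are a doubling weight $v\in L^2_{loc}$ and a locally H\"older continuous field $(N,T):O\to\R^n\times\R$ such that
\[
(\nabla u,u_t)=v\,(N,T)\quad\text{a.e.}
\]
Near each of its points where $(N,T)\ne0$, the set $F(u)$ is a $C^1$ hypersurface of $\R^{n+1}$ with H\"older continuous normal $(N,T)$. For $z\in F(u)$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $z$ is regular;
\item near $z$, $F(u)$ is the graph, in a spatial direction, of a function that is Lipschitz for the parabolic distance;
\item near $z$, $u$ is strictly monotone in one spatial direction;
\item $N(z)\ne0$.
\end{enumerate}
\end{thm}

\begin{thm}[Singular set of an arbitrary solution]\label{thm3}
Let $u$ be a solution, and let $\vep$ be as in Theorem~\ref{thm1}, with $\vep=1$ if $|a_+/a_--1|\le\eta(n)$. Then $\dim(\Sigma(u)\cap\{T\ne0\})\le n-\vep$. At every other singular point $z$,
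\[
\sup_{Q_r(z)}|u|=O(r^\mu)\quad\text{as } r\to0,\quad\text{for all }\mu<2 .
\]
If $u$ is strictly monotone in time, then $\dim\Sigma(u)\le n-\vep$.
\end{thm}

Two questions remain open. We do not know whether $\vep=1$ for all $a_\pm$. We also do not estimate $\Sigma(u)\cap\{T=0\}$ for an individual solution, which seems to require a unique continuation theorem.

The proofs begin with the observation that derivatives and differences of solutions satisfy equations $\partial_t(bf)=\Delta f$ with $b$ measurable. These are adjoints of nondivergence equations. Their solutions may be unbounded, but quotients by a positive solution are H\"older continuous. This is the theory of normalized adjoint solutions of Bauman \cite{B}, Fabes and Stroock \cite{FS}, and, in the parabolic case, Escauriaza \cite{Es}. We include a direct proof of the version we need. The use of quotients of derivatives to control the normal to a free boundary goes back to Athanasopoulos and Caffarelli \cite{AC}.

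We then measure $u$ against a positive solution $v$ of the linearized equation. A Liouville theorem for $u_t/v$ takes the place of a monotonicity formula. It shows that, at a singular point, $u/v$ vanishes on average at least to order two. Furthermore, either the order exceeds two by a definite amount, or the union of all singular sets of the family is porous at that point. We conclude by the slicing scheme that Figalli, Ros-Oton, and Serra \cite{FRS} developed for the obstacle problem. Positive Jacobi fields play a similar role for minimal hypersurfaces \cite{HS,CMS}.

Section~\ref{sec:prelim} collects notation and basic estimates, and Section~\ref{sec:linear} treats the linearized equation. Theorem~\ref{thm2} is proved in Section~\ref{sec:lip}. Section~\ref{sec:harnack} contains a Harnack inequality for ordered solutions, which is applied to singular points in Section~\ref{sec:blowup}. The bounds with $n-\vep$ are proved in Section~\ref{sec:generic}, and those with $n-1$ in Section~\ref{sec:optimal}. Examples are given in Section~\ref{sec:examples}. The Appendix identifies viscosity and weak solutions.

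\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For $z=(x,t)$, let $\|z\|=\max(|x|,|t|^{1/2})$, and let $|z|$ be the Euclidean norm. Our cylinders are centered in time:
\[
Q_r(z)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r=Q_r(0).
\]
We write $Du=(\nabla u,u_t)$, $M_u(r)=\sup_{Q_r}|u|$, and $w(E)=\int_Ew$. The mean of $f$ over $Q_r$ is $\av{f}_r$. A \emph{rescaling} of $u$ at scale $r$ is a positive multiple of $u(rx,r^2t)$. \emph{Entire} means defined on $\R^{n+1}$.

After scaling time, $\min(a_+,a_-)=1$, and we set $A=\max(a_+,a_-)$. A \emph{coefficient} is a measurable function $b$ with $1\le b\le A$. Constants depending only on $n$ and $A$ are \emph{universal}. Those in Lemma~\ref{lem:basic} and in Sections~\ref{sec:linear} and \ref{sec:harnack} require only an upper bound for $A$. When $A\le2$, we choose them independent of $A$.

\subsection{Viscosity and weak solutions}
We use the notion of \cite{KS}, in which test functions touch in backward cylinders.

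\begin{defn}
A continuous function $u$ is a \emph{viscosity solution} of \eqref{FBP} if it solves the two heat equations in its phases and the following holds. Let $\varphi$ be continuous, $C^2$ up to the boundary in each of its own phases, with nonzero one-sided gradients at $z\in F(u)$. If $\varphi$ touches $u$ from above at $z$, then $|\nabla\varphi^-(z)|\le|\nabla\varphi^+(z)|$. If it touches from below, the opposite inequality holds.

A \emph{weak solution} is a continuous distributional solution of \eqref{weak}.
\end{defn}

\begin{prop}\label{prop:equiv}
The two notions coincide.
\end{prop}

The proof is in the Appendix. We will use \cite[Theorems 1.1 and 1.2]{KS} once, in the following form.

\begin{thm}[\cite{KS}]\label{thm:KS}
There is a universal $\bar\delta>0$ such that, if $u$ is a solution with $|u-x_n|\le\bar\delta$ in $Q_2$, then all points of $F(u)\cap Q_{1/4}$ are regular.
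\end{thm}

Strong solutions of $b\psi_t=\Delta\psi$ satisfy the Krylov--Safonov estimates: the local maximum principle, the Harnack inequality, and the H\"older estimate \cite[Chapter VII]{L}. Solutions of $b\psi_t=\pm\Delta\psi$ also satisfy
\begin{equation}\label{energy}
\|D\psi\|_{L^2(O')}\le C\|\psi\|_{L^2(O)}\quad\text{for }O'\Subset O .
\end{equation}
Indeed, let $\zeta$ be a cutoff. Multiplying the equation by $\zeta^4\psi_t$ gives $\|\zeta^2\psi_t\|_2\le C\|\zeta\nabla\psi\|_2$. Multiplying by $\zeta^2\psi$ gives $\|\zeta\nabla\psi\|_2^2\le C\|\psi\|_2(\|\zeta^2\psi_t\|_2+\|\psi\|_2)$.

\begin{lem}\label{lem:basic}
Let $u$ be a weak solution in $O$.
\begin{enumerate}[$(i)$]
\item For $O'\Subset O$ and $m\in\R$, we have $\|u-m\|_{C^{0,\alpha_0}(O')}+\|Du\|_{L^2(O')}\le C\|u-m\|_{L^1(O)}$, where $\alpha_0>0$ is universal.
\item Let $O$ be a cylinder, let $\ell(x)$ be affine, and suppose that $u-\ell$ does not change sign. If $E,E'\subset O$ are compact and $E$ is strictly earlier than $E'$, then $\sup_E|u-\ell|\le C\inf_{E'}|u-\ell|$. The constant stays bounded as $E'$ approaches the top of $O$.
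\item The comparison principle holds in smooth bounded cylinders. Two entire solutions of polynomial growth that agree for $t\le0$ agree everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
The average $u_h=h^{-1}\int_0^hu(x,t+s)\,ds$ satisfies
\[
\Delta u_h=h^{-1}\big[\beta(u(x,t+h))-\beta(u(x,t))\big]=b_h\,\partial_tu_h
\]
for some coefficient $b_h$. Since $\partial_tu_h$ and $\Delta u_h$ are continuous, $u_h$ is a strong solution. Letting $h\to0$ in the estimates above gives $(i)$ and $(ii)$.

For two solutions, $(i)$ and Kato's inequality give $\partial_t(\beta(u)-\beta(\tilde u))^+\le\Delta(u-\tilde u)^+$. For entire solutions, test with $\exp(-\sqrt{1+|x|^2})$ and use Gronwall's inequality. In $\Omega\times(t_0,t_1)$, let $-\Delta\tau=1$ in $\Omega$ and $\tau=0$ on $\partial\Omega$. Test with $\Phi_j(\tau)$, where $\Phi_j$ is smooth, convex, zero near $0$, and has slope $1$ beyond $1/j$. The positive part of $\Delta\Phi_j(\tau)$ is bounded in $L^1$ and concentrates at $\partial\Omega$. The comparison principle follows.
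\end{proof}

Let $\beta_k$ be mollifications of $\beta$, and consider
\begin{equation}\label{reg}
\partial_t\beta_k(u_k)=\Delta u_k\quad\text{in }\Omega\times(t_0,t_1).
\end{equation}
Call smooth data $g$ \emph{compatible} if $g_t=\Delta g=0$ on $\partial\Omega\times\{t_0\}$. These form a dense linear subspace of the continuous data. By classical theory \cite{L}, compatible data give classical solutions of \eqref{reg}, which depend in a $C^1$ way on the data. Suppose that the data converge uniformly to $g$. Then the $u_k$ are equicontinuous, by the Krylov--Safonov estimate and boundary barriers. By Lemma~\ref{lem:basic}$(iii)$, they converge uniformly to the unique solution with data $g$.

The function $q=\partial_tu_k$ satisfies $\beta_k'q_t-\Delta q=-\beta_k''q^2$, and $\beta_k''$ has the sign of $a_+-a_-$. By the local maximum principle and \eqref{energy}, for every solution $u$,
\begin{equation}\label{onesided}
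(a_+-a_-)u_t\ \text{ is locally bounded from above.}
\end{equation}

\subsection{An iteration lemma}
Let $L>1$ and let $\phi:(0,R]\to[0,\infty)$ be continuous. We call $r\le R/L$ a \emph{record} if $0<\phi(r)=\max_{[r,Lr]}\phi$. The following is a form of the usual three-annulus iteration.

\begin{lem}\label{lem:record}
Suppose that $\phi(s)\le C_1\phi(r)$ whenever $r/L\le s\le r\le R$, and that
\begin{equation}\label{gain}
\max_{[r/L,r]}\phi\ge2\phi(r)\quad\text{at every record }r .
\end{equation}
If $r_0$ is a record, then $0<\phi(r')\le C_1\phi(r)$ for all $r\le r'\le r_0$.
\end{lem}

\begin{proof}
Let $r_{j+1}$ maximize $\phi$ on $[r_j/L,r_j]$. By induction, $r_j$ is a record and $\phi(r_j)=\max_{[r_j,r_0]}\phi\ge2^j\phi(r_0)$. Hence $r_j\to0$, so some $r_j$ lies in $[r/L,r]$. For this $j$, we have $\phi(r')\le\phi(r_j)\le C_1\phi(r)$, and $\phi(r_j)>0$.
\end{proof}

\section{The linearized equation}\label{sec:linear}

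Given a coefficient $b$, we consider distributional solutions $f\in L^2_{loc}$ of
\begin{equation}\label{lin}
\partial_t(bf)=\Delta f .
\end{equation}

\subsection{Comparison of solutions}
Fix smooth coefficients $b_k\to b$ a.e. For $h\in C_c^\infty(Q_R)$, let $\psi_k$ solve
\[
b_k\partial_t\psi_k+\Delta\psi_k=-h\quad\text{in }Q_R,
\]
with zero values on the top and on the lateral boundary. Multiplying by $\partial_t\psi_k$ gives $\|\partial_t\psi_k\|_2+\|D_x^2\psi_k\|_2\le C\|h\|_2$. Hence $\|\psi_k\|_q+\|\nabla\psi_k\|_q\le C\|h\|_2$ for $q=2+4/n$. Moreover, $\int|f||b-b_k||\partial_t\psi_k|\to0$ for every $f\in L^2(Q_R)$. Testing \eqref{lin} with $\zeta\psi_k$, where $\zeta\in C_c^\infty(Q_R)$, we find
\begin{equation}\label{dual}
\int f\zeta h=\int f\big[(b\zeta_t+\Delta\zeta)\psi_k+2\nabla\zeta\cdot\nabla\psi_k\big]+o(1).
\end{equation}

\begin{lem}\label{lem:RH}
If $f$ solves \eqref{lin} in $O$ and $O'\Subset O$, then $\|f\|_{L^2(O')}\le C\|f\|_{L^1(O)}$.
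\end{lem}

\begin{proof}
It suffices to work in a cylinder. Write $1/q'=\vartheta/2+1-\vartheta$ with $\vartheta\in(0,1)$, and take an integer $m\ge2/(1-\vartheta)$. By \eqref{dual} with $\zeta^m$, where $0\le\zeta\le1$, and H\"older's inequality,
\[
\|f\zeta^m\|_2\le C\|f\zeta^{m-2}\|_{q'}\le C\|f\zeta^m\|_2^{\vartheta}\|f\|_1^{1-\vartheta}.\qedhere
\]
\end{proof}

Set $E_0=B_1\times(-9,-8)$.

\begin{lem}\label{lem:comp}
If $f$ and $w\ge0$ solve \eqref{lin} in $Q_5$, then
\[
w(E_0)\,|f|\le C\|f\|_{L^1(Q_5)}\,w\quad\text{a.e. in }Q_1 .
\]
\end{lem}

\begin{proof}
Let $0\le h\in C_c^\infty(Q_1)$ and $R=4$. Then $\psi_k\ge0$, and $\psi_k=0$ for $t\ge1$. Along a subsequence, $m_k=\inf_{E_0}\psi_k$ has a finite limit $m$. Every point of $Q_2\setminus Q_{3/2}$ with $t<1$ can be joined to $E_0$ by a Harnack chain that runs backward in time and avoids $\overline{Q_1}$. Thus $\psi_k\le Cm_k$ in $Q_2\setminus Q_{3/2}$. Take $\zeta\in C_c^\infty(Q_2)$ equal to $1$ near $\overline{Q_{3/2}}$. By \eqref{dual}, \eqref{energy}, and Lemma~\ref{lem:RH},
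\[
\Big|\int fh\Big|\le Cm\|f\|_{L^1(Q_5)} .
\]

Let $\Phi$ be smooth and convex, zero near $0$, with $0\le\Phi'\le1$. Let $\chi(t)$ increase from $0$ to $1$ on $[-10,-7]$, with $\chi'\ge1/4$ on $[-9,-8]$. Then $\chi\Phi(\psi_k)$ has compact support, and $(b_k\partial_t+\Delta)\Phi(\psi_k)\ge-h$. Testing the equation of $w$ with this function gives
\[
\int wh\ge\tfrac14\Phi(m_k)\,w(E_0)-o(1).
\]
Let $k\to\infty$, and then let $\Phi$ tend to the identity. We obtain $w(E_0)|\int fh|\le C\|f\|_{L^1(Q_5)}\int wh$. Since $h\geq0$ was arbitrary, the lemma follows.
\end{proof}

\begin{lem}\label{lem:mass}
Let $w\ge0$ solve \eqref{lin} in a cylinder. Let $E$ be a compact subset of the cylinder, and let $G$ be an open subset containing a point later than all points of $E$. Then $w(E)\le Cw(G)$, where $C$ depends only on $n$, $A$, and the sets.
\end{lem}

\begin{proof}
For $t\le t_2$, set
\[
\sigma=s^2+\kappa(t_2-t),\qquad y=|x-x_0|^2/\sigma,\qquad \psi=\sigma^{-m}(1-y)_+^3 .
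\]
If $m=m(n,A,\kappa)$ is large, then for $y<1$,
\[
\sigma^{m+1}(b\psi_t+\Delta\psi)\ge(1-y)\big[\kappa m(1-y)^2-(3A\kappa+6n)(1-y)+24y\big]\ge0 .
\]
Hence $\int bw\psi\,dx$ is nondecreasing in $t$. If $s\le R$ and $\overline{B_{2R}(x_0)}$ lies in the base of the cylinder, we choose $\kappa$ so that $\sigma(t_1)=4R^2$ and get
\begin{equation}\label{spread}
\int_{B_R(x_0)}w(\cdot,t_1)\le C\int_{B_s(x_0)}w(\cdot,t_2)\quad\text{for a.e. }t_1<t_2 .
\end{equation}
The constant is locally uniform in $t_2-t_1>0$. A finite chain of these inequalities proves the lemma.
\end{proof}

\subsection{Doubling}
The next argument is in the spirit of \cite{SY}. Set $P_r=B_r\times(-r^2,-r^2/2)$.

\begin{lem}\label{lem:doubling}
There is a universal $C_D\ge2^{n+2}$ with the following property. If $w\ge0$ solves \eqref{lin} in $Q_2$ and $0<w(Q_2)\le\Lambda w(P_1)$, then
\begin{equation}\label{doubling}
0<w(Q_{2r}(z))\le C_D\,w(Q_r(z))
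\end{equation}
for all $z\in Q_{1/4}$ and $r\le r_1(n,A,\Lambda)$.
\end{lem}

\begin{proof}
Normalize $w(Q_2)=1$, move $z$ to the origin, and let $m(r)=w(Q_r)$. By Lemma~\ref{lem:mass} and scaling, $w(P_r)\le2^Kw(P_{r/2})$ for a universal $K\ge1$. Iterating, and using Lemma~\ref{lem:mass} once more, we get
\begin{equation}\label{lower}
w(P_r)\le(2r/s)^Km(s),\qquad m(s)\ge c\Lambda^{-1}s^K\qquad(s\le r\le1/4).
\end{equation}

Let $\Gamma\ge4$, $R=\Gamma r\le1/2$, $p=K+2$, and $\zeta=(1-|x|^2/R^2)_+^p$. Distinguishing whether or not $1-|x|^2/R^2$ exceeds $2p/\Gamma$, we see that $\Delta\zeta\le r^{-2}(\zeta+(2p/\Gamma)^p)$. Gronwall's inequality for $\int bw\zeta\,dx$ on $(-2r^2,r^2)$ gives
\[
m(r)\le Cw\big(B_R\times(-2r^2,-r^2)\big)+C\Gamma^{-p}m(R),
\]
with $C$ independent of $\Gamma$. By Lemma~\ref{lem:mass} and \eqref{lower},
\[
m(r)\le C_\Gamma(r/s)^Km(s)+C\Gamma^{-K-2}m(\Gamma r)\qquad(s\le r).
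\]
Fix $\Gamma\ge2C$ and $L=\max(\Gamma,4C_\Gamma)$, and let $\phi(r)=m(r)/r^{K+1}$ on $(0,1/2]$. At a record, the last term is at most $m(r)/2$. Taking $s=r/L$ gives \eqref{gain}.

By \eqref{lower}, if $r_1(n,A,\Lambda)$ is small, then $\phi(2r_1)>\max_{[1/(2L),1/2]}\phi$. A maximum point of $\phi$ on $[2r_1,1/2]$ is therefore a record. Lemma~\ref{lem:record}, with $C_1=L^{K+1}$, yields \eqref{doubling}.
\end{proof}

\begin{defn}
A \emph{weight} in $O$ is a nonnegative solution of \eqref{lin}, for some coefficient, that satisfies \eqref{doubling} whenever $Q_{2r}(z)\Subset O$.
\end{defn}

If $w$ is a weight in $Q_{8R}$ and $Q_r(z)\subset Q_R$, then $w(Q_R)\le C(R/r)^{C}w(Q_r(z))$.

Weights are compact in the following sense. Let $w_k$ be weights in $Q_{R_k}$ with coefficients $b_k$, where $R_k\to\infty$ and $\av{w_k}_1=1$. By doubling and Lemma~\ref{lem:RH}, along a subsequence $w_k\rightharpoonup W$ and $b_kw_k\rightharpoonup bW$ in $L^2_{loc}$, for some coefficient $b$. Then $W$ is an entire weight with coefficient $b$, and $\av{w_k}_r\to\av{W}_r$ locally uniformly in $r>0$.

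\begin{lem}\label{lem:exist}
Every coefficient on $\R^{n+1}$ has an entire weight.
\end{lem}

\begin{proof}
By scaling and compactness, it suffices to find a weight in a cylinder of universal size. Restrict $b$ to $(-5,5)^{n+1}$, extend it periodically in $x$, and approximate it by smooth periodic coefficients $b_k$. Solve $\partial_t(b_kw_k)=\Delta w_k$ with $b_kw_k=1$ at $t=-5$. Then $w_k>0$, and the integral of $b_kw_k$ over a period is constant in time. By Lemma~\ref{lem:RH}, a subsequence converges weakly to a solution $w\geq0$ with the same conserved integral. Lemma~\ref{lem:mass} gives $w(P_1)\ge c$, so Lemma~\ref{lem:doubling} applies with universal $\Lambda$.
\end{proof}

\subsection{Regularity of quotients}

\begin{thm}\label{thm:ratio}
There is a universal $\alpha\in(0,1)$ such that the following holds. Let $w$ be a weight in $Q_8$, and let $f$ solve the same equation in $Q_1$. Then $f=\rho w$ a.e.\ in $Q_{1/2}$, where
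\[
\|\rho\|_{C^{0,\alpha}(Q_{1/2})}\le C\av{|f|}_1/\av{w}_1 .
\]
If $f\ge0$ and $\rho(0)=0$, then $f=0$ in $Q_1\cap\{t<0\}$.
\end{thm}

\begin{proof}
Let $z\in Q_{1/2}$ and $r\le1/10$, and let $E\subset Q_{5r}(z)$ be the rescaled copy of $E_0$. Doubling gives $w(E)\ge cw(Q_{5r}(z))$. Lemma~\ref{lem:comp} with $r=1/10$ yields $|f|\le Cw\av{|f|}_1/\av{w}_1$ in $Q_{1/10}(z)$.

Suppose that $m_1w\le f\le m_2w$ in $Q_{5r}(z)$. One of the nonnegative solutions $f-m_1w$ and $m_2w-f$, call it $g$, satisfies $g(E)\ge\frac12(m_2-m_1)w(E)$. Lemma~\ref{lem:comp} gives
\[
g(E)\,w\le Cw(Q_{5r}(z))\,g\quad\text{in }Q_r(z).
\]
Hence $g\ge c(m_2-m_1)w$ there. The oscillation of $f/w$ thus decays geometrically, which proves the estimate.

Finally, suppose that $f\ge0$ has positive mass in $Q_1\cap\{t<0\}$. By Lemma~\ref{lem:mass}, $f(E)>0$ for $z=0$ and small $r$. The last display, with $g=f$, gives $\rho(0)>0$.
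\end{proof}

\begin{cor}[Liouville theorem]\label{cor:liouville}
Let $W$ be an entire weight, and let $f$ be an entire solution of the same equation. Suppose that $\av{|f|}_R=o(R^\alpha)\av{W}_R$ as $R\to\infty$, or that $f$ is a weight. Then $f$ is a constant multiple of $W$.
\end{cor}

\begin{proof}
In the first case, apply Theorem~\ref{thm:ratio} at scale $R\to\infty$. In the second, the theorem gives $W\le Cf\av{W}_R/\av{f}_R$ in $Q_1$ for $R\ge2$. Integrating over $Q_1$, we see that $\av{f}_R/\av{W}_R$ is bounded, so the first case applies.
\end{proof}

In particular, if $b$ does not depend on $t$, then its entire weights are constant.

\section{Lipschitz free boundaries are smooth}\label{sec:lip}

Let $u$ be a solution in $O$. An entire weight is \emph{adapted} to $u$ if its coefficient $b$ equals $a_\pm$ a.e.\ on $\{\pm u>0\}$. Adapted weights exist by Lemma~\ref{lem:exist}. Since $Du=0$ a.e.\ on $F(u)$, we have $\partial_e\beta(u)=b\,\partial_eu$ for every $e\in\R^{n+1}$. Hence $\partial_eu$ solves \eqref{lin}.

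For any adapted weight $v$, Theorem~\ref{thm:ratio} gives $Du=v\,(N,T)$ with $(N,T)\in C^{0,\alpha}_{loc}(O)$. It also gives, for $Q_R\subset O$,
\begin{equation}\label{smp}
\partial_eu\ge0\text{ in }Q_R,\quad e\cdot(N,T)(0)=0\quad\Longrightarrow\quad\partial_eu=0\text{ in }Q_R\cap\{t<0\}.
\end{equation}

\begin{lem}\label{lem:stable}
Let $u_k\to U$ locally uniformly, and let $v_k$ be adapted to $u_k$, with $\av{v_k}_1=1$. Along a subsequence, $v_k$ converges weakly to a weight $V$ adapted to $U$, and the fields $(N_k,T_k)$ converge locally uniformly to the field of $U$ and $V$. The same holds if the constants $a_\pm$ depend on $k$ and tend to $1$, in which case $V=1$.
\end{lem}

\begin{proof}
On a compact subset of $\{\pm U>0\}$, the coefficient of $v_k$ equals $a_\pm$ for large $k$. Thus the limit $V$ is adapted. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:ratio}, the fields are bounded in $C^{0,\alpha}_{loc}$. We can therefore pass to the limit in $Du_k=v_k(N_k,T_k)$.
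\end{proof}

We will twice use the following choice of scales. Suppose that $M_u(r)/r^\mu$ is unbounded as $r\to0$. Its maximum points $r_k$ on $[1/k,r_0]$ tend to $0$, and $M_u(r_k)/r_k^\mu\to\infty$. By Lemma~\ref{lem:basic}, the functions $u(r_kx,r_k^2t)/M_u(r_k)$ subconverge to an entire solution $U$ with
\begin{equation}\label{blowup}
M_U(1)=1,\qquad M_U(R)\le R^\mu\quad\text{for }R\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The argument applies to any adapted weight $v$. Take $z=0\in F(u)$.
\medskip

\textbf{Step 1.} Suppose that $\nu=(N,T)(0)\ne0$, and let $\omega>0$ be small. In a small ball, $u$ is nondecreasing in every unit direction $e$ with $e\cdot\nu>\omega$. The monotonicity is strict, since otherwise $u$ would be constant on an open set, on which $v$ would vanish. So $F(u)$ is locally a Lipschitz graph in the direction $\nu$. Since $\omega$ is arbitrary, this graph is differentiable at $0$ with normal $\nu$. The same is true at nearby points. This proves the assertion on hypersurfaces and $(d)\Rightarrow(c)$. The implication $(c)\Rightarrow(d)$ follows from \eqref{smp}, and $(a)\Rightarrow(b)$ is clear.
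\medskip

\textbf{Step 2.} We prove $(d)\Rightarrow(a)$. Let $u_r=u(rx,r^2t)/(r\av{v}_r)$ and $v_r=v(rx,r^2t)/\av{v}_r$. Then
\[
\nabla u_r=v_r\,N(rx,r^2t),\qquad\partial_tu_r=r\,v_r\,T(rx,r^2t),
\]
and $v_r$ is bounded in $L^2_{loc}$. Since $u_r(0)=0$, Poincar\'e's inequality and Lemma~\ref{lem:basic} show that $u_r$ subconverges locally uniformly to a solution $U$. We have $U_t=0$ and $\nabla U=VN(0)$, with $\av{V}_1=1$. Thus $U$ is a harmonic function of $x\cdot N(0)$ alone, and so $U=x\cdot N(0)$. Theorem~\ref{thm:KS} now applies.
\medskip

\textbf{Step 3.} We prove $(b)\Rightarrow(d)$. Let $F(u)=\{x_n=g(x',t)\}$ near $0$. By Lemma~\ref{lem:basic}$(ii)$, $u$ has opposite signs on the two sides, say $u>0$ above the graph. We claim that
\begin{equation}\label{almostmono}
\partial_nu\ge-C|u|\quad\text{a.e. near }0 .
\end{equation}
We use the boundary Harnack principle \cite[Theorem 1.1]{DS}: if two positive caloric functions on one side of a parabolic Lipschitz graph vanish continuously on the graph near a point, then their quotient is bounded near that point.

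Above the graph, let $f_h=h^{-1}(u(x,t)-u(x+he_n,t))^+$. This function vanishes near the graph, and its extension by zero is subcaloric for $a_+\partial_t-\Delta$. It is bounded in $L^2_{loc}$, hence in $L^\infty_{loc}$, uniformly in small $h>0$. In the part of a small box above the graph, let $G>0$ solve the same heat equation with continuous nonnegative data. Choose the data equal to $0$ near the origin and to $1$ off the graph. Then $f_h\le CG$ by the maximum principle, and $G\le Cu$ near $0$. Letting $h\to0$ gives \eqref{almostmono} above the graph. The other side is treated in the same way.

A Harnack chain along the curve $s\mapsto(\kappa se_n,-s^2)$, with $\kappa$ large, gives $M_u(r)\ge cr^{\mu-1}$ for some $\mu$. Let $U$ be a blow-up as in \eqref{blowup}. By \eqref{almostmono}, $\partial_nU\ge0$.

Suppose that $N(0)=0$. By Lemma~\ref{lem:stable} and \eqref{smp}, $\partial_nU=0$ for $t<0$. Since $g$ is Lipschitz, on each line parallel to $e_n$ we have $U\ge0$ far up and $U\le0$ far down. So $U=0$ for $t\le0$. Lemma~\ref{lem:basic}$(iii)$ gives $U\equiv0$, contradicting \eqref{blowup}.
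\end{proof}

We have shown that $\Sigma(u)=\{u=0,\ N=0\}$. Lemma~\ref{lem:stable} therefore has the following consequence.

\begin{cor}\label{cor:closed}
If $u_k\to U$ locally uniformly near $z$ and $\Sigma(u_k)\ni z_k\to z$, then $z\in\Sigma(U)$. If instead the constants $a_\pm$ tend to $1$, then $U$ is caloric, $U(z)=0$, and $\nabla U(z)=0$.
\end{cor}

\section{Harnack inequality for ordered solutions}\label{sec:harnack}

Positive solutions of \eqref{lin} do not satisfy a pointwise Harnack inequality. The following substitute measures the gap between two solutions by translations.

\begin{thm}[Harnack inequality]\label{thm:harnack}
Let $u\le\tilde u$ be solutions in $Q_7$ with $|u|,|\tilde u|\le1$, and let $\delta=\int_{E_0}(\tilde u-u)$. There is a universal $c_0>0$ such that
\[
u(z_0)\le\tilde u(z_1)\quad\text{for all }z_0,z_1\in Q_1\text{ with }|z_0-z_1|<c_0\delta .
\]
\end{thm}

\begin{proof}
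On the parabolic boundary of $Q_6$, choose compatible data $g_k\le u$ and $\tilde g_k\ge\tilde u$ that converge uniformly to $u$ and $\tilde u$. For fixed $k$ and $s\in[0,1]$, let $u^s$ solve \eqref{reg} with data $(1-s)g_k+s\tilde g_k$. The function $w^s=\partial_su^s\ge0$ and the components of $Du^s$ solve \eqref{lin} with the same coefficient $\beta_k'(u^s)$. By Lemma~\ref{lem:comp} and \eqref{energy},
\[
c_0\,w^s(E_0)\,|Du^s|\le w^s\quad\text{in }Q_1 .
\]
Moreover, $\delta_k:=\int_0^1w^s(E_0)\,ds\to\delta$. Consider the path
\[
z(s)=z_0+\frac{z_1-z_0}{\delta_k}\int_0^sw^\sigma(E_0)\,d\sigma .
\]
For large $k$, we have $|z'(s)|\le c_0w^s(E_0)$. Hence $s\mapsto u^s(z(s))$ is nondecreasing, and $u^0(z_0)\le u^1(z_1)$. Now let $k\to\infty$.
\end{proof}

We call a solution $\tilde u$ a \emph{neighbor} of $u$ in $O$ if $\tilde u-u$ does not change sign and $w=|\tilde u-u|$ is a weight in $O$. The coefficient of $w$ is a difference quotient of $\beta$. We may take it equal to $a_\pm$ on $\{\pm u>w\}$.

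\begin{cor}\label{cor:gap}
Let $\tilde u$ be a neighbor of $u$ in $Q_{8R}$. If $u(0)=\tilde u(z)=0$ and $\|z\|\le cR$, then
\[
\av{|\tilde u-u|}_R\le C\,\frac{\|z\|}{R}\,M_u(R).
\]
Here $c$ and $C$ are universal. In particular, $z\ne0$.
\end{cor}

\begin{proof}
Take $R=8$ and suppose that $u\le\tilde u$; the other case is symmetric. By Lemma~\ref{lem:basic}, both functions are bounded in $Q_7$ by $C(M_u(8)+\av{w}_8)$. Divide them by this number and apply Theorem~\ref{thm:harnack}. By doubling,
\[
\delta\ge\frac{c\av{w}_8}{M_u(8)+\av{w}_8}.
\]
Let $d=c_0\delta/4$, which we may assume is less than $1$. If $|z|<d$, the theorem gives $u\le\tilde u(z)=0=u(0)\le\tilde u$ in $B_d\times(-d,d)$. By Lemma~\ref{lem:basic}$(ii)$, both functions vanish near the bottom of this cylinder. This is impossible because $w$ is a weight. Hence $|z|\ge d$, which gives the estimate when $\|z\|$ is small.
\end{proof}

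\section{Blow-ups at singular points}\label{sec:blowup}

Fix $\gamma=2+\alpha/2$. For a solution $u$ and a weight $w$, set
\[
H_{u,w}(r)=M_u(r)/\av{w}_r .
\]

\begin{defn}
A \emph{model} is a pair $(U,W)$, where $U$ is an entire solution with $0\in\Sigma(U)$, $W$ is an adapted weight, $M_U(1)=\av{W}_1=1$, and $H_{U,W}(R)=O(R^\gamma)$ as $R\to\infty$.
\end{defn}

\begin{lem}\label{lem:compact}
Let $u_k$ be solutions and $w_k$ weights in $Q_{R_k}$, where $R_k\to\infty$. Suppose that $0\in\Sigma(u_k)$, $M_{u_k}(1)=\av{w_k}_1=1$, and $H_{u_k,w_k}(R)\le CR^\gamma$ for $1\le R<R_k$. Suppose also that the coefficient $b_k$ of $w_k$ equals $a_\pm$ on $\{\pm u_k>\delta_kw_k\}$, where $\delta_k\to0$. Then a subsequence converges to a model, and the functions $H$ converge locally uniformly.
\end{lem}

\begin{proof}
By doubling, $u_k$ is locally bounded. So $u_k\to U$ and $w_k\rightharpoonup W$ along a subsequence, and $0\in\Sigma(U)$ by Corollary~\ref{cor:closed}. On a compact subset of $\{\pm U>0\}$, Chebyshev's inequality shows that $b_k=a_\pm$ outside a set of measure $O(\delta_k)$. Since $w_k$ is bounded in $L^2$, we have $(b_k-a_\pm)w_k\to0$ in $L^1$ there. Thus $W$ is adapted.
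\end{proof}

\begin{lem}[Properties of models]\label{lem:model}
Let $(U,W)$ be a model.
\begin{enumerate}[$(i)$]
\item There is $c>0$, depending on the model, such that $H_{U,W}(r)\ge cr^2$ for all $r>0$.
\item Every weight adapted to $U$ is a multiple of $W$.
\item $F(U)\cap Q_1$ contains a regular point.
\end{enumerate}
\end{lem}

\begin{proof}
For $R\ge1$, we have $\av{|U_t|}_R\le CR^{-2}M_U(2R)\le CR^{\alpha/2}\av{W}_R$. By Corollary~\ref{cor:liouville}, $U_t=\kappa W$ for a constant $\kappa$.

Suppose that $\kappa=0$. Then $U$ is a nonzero harmonic function of $x$, so $F(U)$ has measure zero. The coefficient of any adapted weight is then independent of $t$, and the weight is constant. Hence $U$ is a harmonic polynomial of degree at most $2$. It is homogeneous of degree $2$, since $0$ is singular. All three claims follow.

Suppose that $\kappa\ne0$. Then $|\kappa|\av{W}_{r/2}\le Cr^{-2}M_U(r)$, which gives $(i)$. The function $W=U_t/\kappa$ solves the equation of every adapted weight, so $(ii)$ follows from Corollary~\ref{cor:liouville}. Finally, by Theorem~\ref{thm2}, $F(U)$ is a $C^1$ hypersurface with normal $(N,\kappa)$. If all its points near $0$ were singular, it would coincide with $\{t=0\}$ there. Then $U$ would be caloric and of strict sign in a backward cylinder with vertex $0$. This contradicts $U(0)=0$, by the Harnack inequality.
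\end{proof}

\begin{lem}\label{lem:three}
There is a universal $L$ such that, if $0\in\Sigma(u)$ and $v$ is adapted to $u$, then $\phi(r)=H_{u,v}(r)/r^\gamma$ satisfies \eqref{gain}.
\end{lem}

\begin{proof}
Otherwise, take counterexamples with $L=k$ and rescale the records to $1$. Lemma~\ref{lem:compact} gives a model with $H_{U,W}(s)\le2s^\gamma$ for all $s\le1$. Since $\gamma>2$, this contradicts Lemma~\ref{lem:model}$(i)$.
\end{proof}

Fix an adapted weight $v$ for each solution. We call a singular point \emph{quadratic} if, after moving it to the origin, $\phi$ has arbitrarily small records. The first hypothesis of Lemma~\ref{lem:record} holds by doubling. So, at a quadratic point,
\begin{equation}\label{quad}
0<H_{u,v}(R)\le C(R/r)^\gamma H_{u,v}(r)\quad\text{for all small }r\le R,
\end{equation}
with $C$ universal.

\begin{prop}[Separation]\label{prop:sep}
Let $0\in\Sigma(u)$ and $Q_{8r_0}\Subset O$. Let $0<\mu<2$ if $0$ is quadratic, and $0<\mu<\gamma$ otherwise. There is $C=C(u,r_0,\mu)$ such that, if a neighbor $\tilde u$ of $u$ in $Q_{8r_0}$ vanishes at a point $z$ with $\|z\|\le1/C$, then
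\[
\av{|\tilde u-u|}_{r_0}\le C\|z\|^\mu .
\]
\end{prop}

\begin{proof}
Suppose not. Then there are neighbors $\tilde u_k$ with zeros $z_k$ such that $0<\|z_k\|\le1/k$ and $\av{w_k}_{r_0}\ge k\|z_k\|^\mu$, where $w_k=|\tilde u_k-u|$. Let
\[
H_k=H_{u,w_k},\qquad\phi_k(r)=H_k(r)/r^\mu,\qquad s_k=k^{1/3}\|z_k\|.
\]
Corollary~\ref{cor:gap} gives $H_k(s_k)\ge ck^{1/3}$. On the other hand, $\phi_k(r_0)\le Cs_k^{-\mu}$, since $\mu<3$. Thus $\phi_k(s_k)/\phi_k(r_0)\to\infty$.

Let $r_k$ maximize $\phi_k$ on $[s_k,r_0]$. By doubling, $\phi_k/\phi_k(r_0)$ is bounded on compact subsets of $(0,r_0]$, uniformly in $k$. Hence $r_k\to0$. Also, $H_k(r_k)\ge H_k(s_k)\to\infty$. Apply Lemma~\ref{lem:compact} to the rescalings of $u$ and $w_k$ at scale $r_k$, with $\delta_k=1/H_k(r_k)$. We obtain a model with
\[
H_{U,W}(R)\le R^\mu\quad\text{for all }R\ge1 .
\]
If $\mu<2$, this contradicts Lemma~\ref{lem:model}$(i)$.

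Suppose now that $0$ is not quadratic. By Lemmas~\ref{lem:stable} and \ref{lem:model}$(ii)$, the normalized rescalings of $v$ at scale $r_k$ also converge to $W$. Therefore, locally uniformly in $R\geq1$,
\[
\phi(Rr_k)/\phi(r_k)\to H_{U,W}(R)/R^\gamma\le R^{\mu-\gamma}.
\]
For large $k$, the maximum of $\phi$ on $[r_k,2Lr_k]$ is thus attained in $[r_k,2r_k]$. The maximum point is a record, so $0$ is quadratic. This is a contradiction.
\end{proof}

\begin{prop}[Porosity]\label{prop:porous}
There is a universal $\sigma>0$ with the following property. If $0$ is a quadratic point of $u$, then for all small $r$ there is a cylinder $Q_{\sigma r}(\xi)\subset Q_r$ that contains no singular point of $u$, and no singular point of any neighbor of $u$ in $Q_{r/\sigma}$.
\end{prop}

\begin{proof}
Take counterexamples with $\sigma=1/k$, at scales so small that \eqref{quad} holds up to $R=kr$. Their rescalings $u_k$ subconverge to a model $U$. Let $\xi\in Q_1$ be a regular point of $F(U)$. There are points $z_k\to\xi$ with $z_k\in\Sigma(\tilde u_k)$, where $\tilde u_k$ is either $u_k$ or a neighbor of $u_k$ in $Q_k$.

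Since $U$ changes sign in every neighborhood of $\xi$, the function $u_k$ has zeros $\xi_k\to\xi$. By Corollary~\ref{cor:gap}, centered at $\xi_k$ with $R=1$, we have $\tilde u_k-u_k\to0$ in $L^1$ near $\xi$. So $\tilde u_k\to U$ uniformly near $\xi$, by Lemma~\ref{lem:basic}. Corollary~\ref{cor:closed} gives $\xi\in\Sigma(U)$, a contradiction.
\end{proof}

\section{Generic regularity of the free boundary}\label{sec:generic}

We need two standard facts. The second is a version of the slicing lemma of \cite{FRS}.

\begin{lem}\label{lem:gmt}
Let $S\subset\R^{n+1}$.
\begin{enumerate}[$(i)$]
\item Suppose that, for each $z\in S$ and all small $r$, $Q_r(z)\setminus S$ contains a cylinder of radius $\sigma r$. Then $\dim S\le n+2-\vep_\sigma$, where $\vep_\sigma>0$ depends only on $n$ and $\sigma$.
\item Suppose that $\dim S\le d$, and that $\theta:S\to\R$ satisfies $|\theta(z')-\theta(z)|=O(\|z'-z\|^\mu)$ as $z'\to z$, for each $z\in S$. Then for a.e.\ $\lambda$, the set $\theta^{-1}(\lambda)$ has dimension at most $d-\mu$ if $d\geq\mu$, and is empty if $d<\mu$.
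\end{enumerate}
\end{lem}

\begin{proof}
After splitting $S$ into countably many bounded pieces, we may assume that the hypotheses hold uniformly.

For $(i)$, use parabolic $m$-adic boxes, with $m=m(n,\sigma)$ large. Every small box has a child that misses $S$: if a central child meets $S$, apply the hypothesis there. Hence $S$ meets at most $C(m^{n+2}-1)^k$ boxes of generation $k$.

For $(ii)$, let $d'>d$ with $d'\ge\mu$. Cover $S$ by sets $S_i\subset S$ of diameter at most $r_i>0$, with $\sum r_i^{d'}$ arbitrarily small. Each $\theta(S_i)$ lies in an interval $I_i$ of length $Cr_i^\mu$, so
\[
\int\sum_ir_i^{d'-\mu}\chi_{I_i}(\lambda)\,d\lambda\le C\sum_ir_i^{d'} .
\]
By Fatou's lemma, $\mathcal H^{d'-\mu}(\theta^{-1}(\lambda))=0$ for a.e.\ $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}, first part]
By covering and scaling, we may assume that $Q_2\Subset O$ and consider only singular points in $Q_{1/8}$. Monotone functions are differentiable almost everywhere. So for a.e.\ $\lambda$ there is an integer $j$ such that
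\[
\int_{Q_2}|u^{\lambda'}-u^\lambda|\le j|\lambda'-\lambda|\le j^2\int_{P_1}|u^{\lambda'}-u^\lambda|\quad\text{whenever }|\lambda'-\lambda|<1/j .
\]
It suffices to treat a set $J$ of such parameters with a common $j$ and diameter less than $1/j$.

By Lemmas~\ref{lem:doubling} and \ref{lem:mass}, there are $r_0,c>0$ with the following property. For $z\in Q_{1/8}$ and distinct $\lambda,\lambda'\in J$, the solutions $u^\lambda$ and $u^{\lambda'}$ are neighbors in $Q_{8r_0}(z)$, and
\begin{equation}\label{param}
\int_{Q_{r_0}(z)}|u^{\lambda'}-u^\lambda|\ge c|\lambda'-\lambda| .
\end{equation}
Their zero sets are disjoint in $Q_{1/8}$, by Corollary~\ref{cor:gap}. We may therefore define
\[
S=\bigcup_{\lambda\in J}\Sigma(u^\lambda)\cap Q_{1/8},\qquad\theta=\lambda\ \text{ on }\Sigma(u^\lambda)\cap Q_{1/8}.
\]

Let $S'$ be the set of $z\in S$ that are quadratic for $u^{\theta(z)}$. By Proposition~\ref{prop:porous} and Lemma~\ref{lem:gmt}$(i)$, $\dim S'\le n+2-\vep_\sigma$. By Proposition~\ref{prop:sep} and \eqref{param}, Lemma~\ref{lem:gmt}$(ii)$ applies on $S'$ with every $\mu<2$, and on $S\setminus S'$ with every $\mu<\gamma$. Hence, for a.e.\ $\lambda$,
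\[
\dim\theta^{-1}(\lambda)\le\max(n-\vep_\sigma,\ n+2-\gamma).
\]
This proves the claim with $\vep=\min(\vep_\sigma,\alpha/2)$.
\end{proof}

The next two proofs work for any $\vep$ for which Theorem~\ref{thm1} holds.

\begin{proof}[Proof of Corollary~\ref{cor1}]
For $\lambda'>\lambda$, the difference $u^{\lambda'}-u^\lambda$ is a nonnegative solution of \eqref{lin}. It is continuous up to $t=0$, where it equals $\lambda'-\lambda$. Letting $t_1\to0$ in \eqref{spread} gives $\int_Q(u^{\lambda'}-u^\lambda)\ge c_Q(\lambda'-\lambda)$ for every interior cylinder $Q$. So the family is increasing. For the time slices, apply Lemma~\ref{lem:gmt}$(ii)$ with $\theta=t$ and $\mu=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Near a point where $\pm T>0$, the translates $u(x,t\pm h\lambda)$, with $h$ small, form an increasing family. Their singular sets are translates of $\Sigma(u)$, so Theorem~\ref{thm1} gives the dimension bound. If $u$ is strictly monotone in time, then $T$ never vanishes, by \eqref{smp}.

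Now let $0\in\Sigma(u)$ with $T(0)=0$. Suppose that $M_u(r)/r^\mu$ is unbounded for some $\mu\in(1,2)$, and let $U$ be as in \eqref{blowup}. Since $r_k^2/M_u(r_k)\to0$, \eqref{onesided} shows that $U_t$ has one sign. By Lemma~\ref{lem:stable} and \eqref{smp}, $U_t=0$ for $t<0$. Thus, for $t\le0$, $U$ is a harmonic function of $x$ with subquadratic growth and $U(0)=0$, hence linear. By Lemma~\ref{lem:basic}$(iii)$, $U$ is linear everywhere. Since $U\not\equiv0$, this contradicts Corollary~\ref{cor:closed}.
\end{proof}

\section{The optimal bound for close coefficients}\label{sec:optimal}

In this section, $A$ is close to $1$, and degrees of polynomials are parabolic. Note that a solution $u$ itself solves \eqref{lin}, because $\beta(u)=bu$.

We use the following compactness property. Let $A_k\to1$, and let $f_k$ solve \eqref{lin} with $\av{|f_k|}_R\le CR^\mu$ for $1\le R\le R_k$, where $R_k\to\infty$. Then a subsequence converges \emph{strongly} in $L^2_{loc}$ to a caloric polynomial of degree at most $\mu$. Indeed, $f_k$ is bounded in $L^2_{loc}$, and
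\[
(\partial_t-\Delta)(b_kf_k)=\Delta\big((1-b_k)f_k\big).
\]
Since $\Delta(\partial_t-\Delta)^{-1}$ is bounded on $L^2$, each $f_k$ is locally the sum of a caloric function and a term that tends to $0$ in $L^2$.

\begin{lem}\label{lem:close}
Let $\mu>0$ be a noninteger, and let $\delta>0$. There is $C_\mu=C(n,\mu)$ such that the following holds if $A-1$ is small, depending on $n$, $\mu$, and $\delta$. Let $f$ solve \eqref{lin}, and let $\phi(r)=\av{|f|}_r/r^\mu$.
\begin{enumerate}[$(i)$]
\item If $\phi$ is unbounded as $r\to0$, then $0<\phi(R)\le C_\mu\phi(r)$ for all small $r\le R$.
\item If $f\not\equiv0$ is entire and $\phi(R)\to0$ as $R\to\infty$, the same holds for all $0<r\le R$.
\item If $w$ is a weight in $Q_{8R}$, then $\av{w}_R\le C(n,\delta)(R/r)^\delta\av{w}_r$ for $r\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\phi$ satisfies \eqref{gain} if $L$ is large and $A$ is close to $1$. Otherwise, taking $L=k$ and $A_k\to1$, we would obtain a nonzero caloric polynomial $p$ of degree less than $\mu$ with $\av{|p|}_s\le2s^\mu$ for all $s\le1$. This is impossible. In case $(i)$ there is a record, and in case $(ii)$ there are arbitrarily large records. Both claims follow from Lemma~\ref{lem:record}.

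Entire weights for $b=1$ are constant. By compactness, $\av{w}_r\le2^\delta\av{w}_{r/2}$ for every weight in $Q_{Lr}$, if $L$ is large and $A$ is close to $1$. Iteration and doubling give $(iii)$.
\end{proof}

\begin{lem}\label{lem:porous2}
There is $\sigma_0=\sigma_0(n)>0$ such that, for $A$ close to $1$, the conclusion of Proposition~\ref{prop:porous} holds with $\sigma=\sigma_0$ whenever $u(0)=0$ and $\av{|u|}_r/r^{7/2}$ is unbounded as $r\to0$.
\end{lem}

\begin{proof}
Repeat the proof of Proposition~\ref{prop:porous} with $A_k\to1$, using Lemma~\ref{lem:close}$(i)$ in place of \eqref{quad}. The limit is now a nonzero caloric polynomial $p$ with $p(0)=0$. We only need a zero of $p$ in $Q_1$ at which $\nabla p\ne0$.

Let $p_m$, with $m\geq1$, be the lowest homogeneous part of $p$. The function $p_m(\cdot,-1)$ has zero Gaussian mean, so it changes sign. It solves $\Delta q-\frac12x\cdot\nabla q+\frac m2q=0$, so Hopf's lemma provides a zero with nonzero gradient. By scaling and the implicit function theorem, $p$ has such zeros arbitrarily close to the origin.
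\end{proof}

From now on, fix $\delta=\min(\vep_{\sigma_0}/2,1/4)$, which depends only on $n$. For an entire solution $U$, let $S(U)$ be the set of points of $\overline{Q_1}$ that are singular for $U$ or for some entire neighbor of $U$.

\begin{lem}\label{lem:plane}
Let $\omega>0$. If $A-1$ is small, depending on $n$ and $\omega$, then the following holds. Let $U$ be an entire solution with $0\in\Sigma(U)$, $\av{|U|}_1=1$, and $\av{|U|}_R\le C_{3-\delta}R^{3-\delta}$ for $R\ge1$. Then $S(U)$ lies either in a hyperplane $\{e\cdot x=0\}$, or in a tube $\{|\pi x|\le\omega\}$, where $\pi$ is an orthogonal projection of $\R^n$ of rank at least $2$.
\end{lem}

\begin{proof}
Let $U_k$ be counterexamples with $A_k\to1$. We pass to subsequences freely.
\medskip

\textbf{Step 1.} By compactness and Corollary~\ref{cor:closed},
\[
U_k\to p=\tfrac12x\cdot\mathcal Mx+t\tr\mathcal M
\]
locally uniformly, for a symmetric matrix $\mathcal M\ne0$. Let $\tilde U_k$ be an entire neighbor of $U_k$ with a zero in $\overline{Q_1}$. Corollary~\ref{cor:gap} gives $\av{|\tilde U_k-U_k|}_1\le C$. Since normalized weights converge to $1$, $\tilde U_k$ subconverges to $p$ plus a constant. By Corollary~\ref{cor:closed}, all limit points of the sets $S(U_k)$ satisfy $\mathcal Mx=0$. If $\mathcal M$ had rank at least $2$, the sets $S(U_k)$ would eventually lie in a tube. So $\mathcal M$ has rank one, and $\tr\mathcal M\ne0$.
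\medskip

\textbf{Step 2.} We show that, for large $k$, every such neighbor is a time translate of $U_k$. Since $\tr\mathcal M\ne0$, the intermediate value theorem gives $|s_k|\le C$ such that
\[
f_k(x,t)=\tilde U_k(x,t)-U_k(x,t+s_k)
\]
has mean zero on $Q_1$. This function solves an equation of the form \eqref{lin}. By Lemma~\ref{lem:close}$(iii)$ and the bound $\av{|\partial_tU_k|}_R\le CR^{1-\delta}$, we have $\av{|f_k|}_R=O(R^{1-\delta})$.

Suppose that $f_k\not\equiv0$ along a subsequence. By Lemma~\ref{lem:close}$(ii)$ with $\mu=1-\delta/2$, the functions $f_k/\av{|f_k|}_1$ subconverge to a nonzero constant. This contradicts their zero mean. Hence, for large $k$,
\begin{equation}\label{translate}
S(U_k)\subset\{(x,t):(x,t')\in\Sigma(U_k)\text{ for some }|t'|\le C\}.
\end{equation}

\textbf{Step 3.} After rotations, there is $m\ge1$ such that each $U_k$ depends only on $\pi x=(x_1,\dots,x_m)$ and $t$, and $\partial_1U_k,\dots,\partial_mU_k$ are linearly independent. Let $z_k=(x_k,t_k)\in\Sigma(U_k)\setminus\{0\}$. Let $\hat U_k$ be a rescaling of $U_k$ at scale $\|z_k\|$. It is singular at $0$ and at the rescaled point $\hat z_k$, and we may assume that $\hat z_k\to\hat z=(\hat x,\hat t)$, with $\|\hat z\|=1$.

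We claim that $\pi\hat x=0$. Choose a basis $f_k^1,\dots,f_k^m$ of the span of $\partial_1\hat U_k,\dots,\partial_m\hat U_k$ that is orthonormal in $L^2(Q_1)$. Each $f_k^i$ satisfies $\av{|f_k^i|}_R=O(R^{2-\delta})$. By Lemma~\ref{lem:close}$(ii)$ with $\mu=2-\delta/2$, the $f_k^i$ converge to orthonormal affine functions $\ell^i$ of $\pi x$.

Let $v_k$ be adapted to $\hat U_k$, with $\av{v_k}_1=1$. Then $v_k\rightharpoonup1$, and by Theorem~\ref{thm:ratio}, $f_k^i/v_k\to\ell^i$ locally uniformly. These quotients are linear combinations of the components of $N$, so they vanish at $0$ and at $\hat z_k$. Thus the $\ell^i$ are $m$ independent linear forms on $\R^m$ that vanish at $\pi\hat x$. This proves the claim.
\medskip

\textbf{Step 4.} If $m\ge2$, the claim and \eqref{translate} put $S(U_k)$ in the tube $\{|\pi x|\le\omega\}$ for large $k$, a contradiction.

Let $m=1$. Since $S(U_k)\not\subset\{x_1=0\}$, we can choose $z_k$ above with $x_k$ a nonzero multiple of $e_1$. By Lemma~\ref{lem:close}$(ii)$ with $\mu=3-\delta/2$, the normalized $\hat U_k$ converge to a nonzero caloric polynomial in $(x_1,t)$ of degree at most $2$. It vanishes with its gradient at $0$, so it is a multiple of $x_1^2+2t$. It cannot then vanish with its gradient at $\hat z$. This contradicts Corollary~\ref{cor:closed}.
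\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}, second part]
Let $S$ and $\theta$ be as in Section~\ref{sec:generic}. For $z\in S$, let $m_z(r)$ be the mean of $|u^{\theta(z)}|$ on $Q_r(z)$. Split $S$ into three sets:
\[
S_2=\{z:\ m_z(r)/r^{3-\delta}\text{ is unbounded}\},\quad S_4=\{z:\ m_z(r)=O(r^{7/2})\},\quad S_3=S\setminus(S_2\cup S_4).
\]
Suppose that $m_z(r)=O(r^\mu)$. Apply Corollary~\ref{cor:gap} with $R$ comparable to $\|z'-z\|$, together with Lemma~\ref{lem:close}$(iii)$ and \eqref{param}. This gives $|\theta(z')-\theta(z)|=O(\|z'-z\|^{\mu-\delta})$. By Lemma~\ref{lem:porous2}, $\dim S_3\le n+2-2\delta$. So, by Lemma~\ref{lem:gmt}, for a.e.\ $\lambda$,
\[
\dim\big(\theta^{-1}(\lambda)\cap S_3\big)\le(n+2-2\delta)-(3-2\delta)=n-1 .
\]
The same bound holds on $S_4$, since $7/2-\delta>3$.

On $S_2$, Proposition~\ref{prop:sep} gives every H\"older exponent less than $2$. It therefore remains to show that $\dim S_2\le n+1$.

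Suppose that $\mathcal H^d(S_2)>0$ for some $d\in(n+1,n+2]$. By the density theorem for Hausdorff content \cite[2.10.19]{F}, there are $z\in S_2$ and $r_k\to0$ with $\mathcal H^d_\infty(S_2\cap Q_{r_k}(z))\ge c(n)r_k^d$. Rescale these sets to $Q_1$. Along a subsequence, their closures converge in the Hausdorff distance to a compact set $S_\infty$, and $\mathcal H^d_\infty(S_\infty)\ge c(n)$.

By Lemma~\ref{lem:close}$(i)$, the normalized rescalings of $u^{\theta(z)}$ subconverge to a solution $U$ as in Lemma~\ref{lem:plane}. Each point of $S_\infty$ is a limit of singular points of these rescalings or of their neighbors. By Corollary~\ref{cor:gap} and doubling, such neighbors are locally bounded. They subconverge to $U$ or to an entire neighbor of $U$. Hence $S_\infty\subset S(U)$, by Corollary~\ref{cor:closed}.

A hyperplane $\{e\cdot x=0\}$ is $\mathcal H^d$-null. The part of a tube in $\overline{Q_1}$ is covered by $C(n)\omega^{-n}$ cylinders of radius $\omega$. So Lemma~\ref{lem:plane} gives $\mathcal H^d_\infty(S_\infty)\le C(n)\omega^{d-n}\le C(n)\omega$. This is a contradiction if $\omega=\omega(n)$ is small. All the conditions imposed on $A-1$ depend only on $n$.
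\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The bound $n-1$ is optimal}
Let $a_\pm$ be arbitrary. For $|\lambda|<1/2$, let $u^\lambda(x_1,t)$ be the solution in $(-1,1)\times(0,\infty)$ with data $1-2x_1^2+\lambda$. This family is increasing, as in Corollary~\ref{cor1}. The maximum principle for \eqref{reg} gives
\[
u^\lambda\le\lambda-1+Ce^{-t/A}\cos x_1 .
\]
So at some time $t_\lambda>0$, the maximum of $u^\lambda(\cdot,t_\lambda)$ equals $0$. It is attained at an interior point $x_\lambda$.

Regard $u^\lambda$ as a function of $n$ space variables. It is not strictly monotone in any spatial direction near a point of $\{x_\lambda\}\times\R^{n-1}\times\{t_\lambda\}$. By Theorem~\ref{thm2}, these points are singular. Hence $\dim\Sigma(u^\lambda)\ge n-1$ for every $\lambda$.

\subsection{Exceptional parameters occur}
For $n\ge2$, the family $x_1x_2+\lambda$ is increasing, and its singular set at $\lambda=0$ has dimension $n$. So Theorem~\ref{thm1} cannot hold for every $\lambda$. The same example shows that Theorem~\ref{thm3} cannot hold with any exponent $\mu>2$.

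\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Let $u$ be a weak solution. It is caloric in each phase. Suppose that $\varphi$ touches $u$ from above at $0\in F(u)$, with slopes $p_\pm=|\nabla\varphi^\pm(0)|$ and $p_+<p_-$. After a rotation,
\[
u\le\min(p_+x_n,p_-x_n)+o(r)\quad\text{in }B_r\times(-r^2,0].
\]
The nonnegative function $p_+x_n+o(r)-u$ is $o(r)$ at the origin and at least $cr$ at $(-re_n/2,-r^2/2)$. This contradicts Lemma~\ref{lem:basic}$(ii)$. Touching from below is treated in the same way.

Conversely, let $u$ be a viscosity solution. By symmetry, it suffices to prove that $\partial_t\beta(u)\le\Delta u$ in distributions.
\medskip

\textbf{Step 1.} We claim that, if $\varphi$ is smooth and $u-\varphi$ has a local maximum at $z_0\in F(u)$, then $\min(a_+\varphi_t,a_-\varphi_t)\le\Delta\varphi$ at $z_0$.

Suppose not. We may assume that the maximum is strict and equal to $0$, and that $a_\pm\varphi_t>\Delta\varphi$ near a small closed cylinder $K$ centered at $z_0$. Let $G(y)=y-\kappa|y|$, and for $\xi\in\R^n$ set
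\[
s(\xi)=\max_{(x,t)\in K}\big[G^{-1}(u(x,t))-\varphi(x-\xi,t)\big].
\]
If $\kappa>0$ and $|\xi|$ are small, every maximum point $(x,t)$ is interior, and $G(\varphi(\cdot-\xi,\cdot)+s(\xi))$ touches $u$ from above there. The heat equations force $u(x,t)=0$. The free boundary condition then forces $\nabla\varphi(x-\xi,t)=0$. So the Lipschitz function $s$ has zero gradient wherever it is differentiable, and it is constant near $0$.

Let $(x_1,t_1)$ be a maximum point for $\xi=0$. Then
\[
\varphi(x_1-\xi,t_1)+s\ge0=\varphi(x_1,t_1)+s .
\]
Hence $\Delta\varphi\ge0$, and so $\varphi_t>0$, at $(x_1,t_1)$. It follows that $G^{-1}(u(x_1+\xi,t))\le\varphi(x_1,t)+s<0$ for small $\xi$ and for $t<t_1$ close to $t_1$. Thus $u$ is negative and caloric in a backward cylinder, and it vanishes at the vertex. This contradicts the Harnack inequality.
\medskip

\textbf{Step 2.} Working locally, define
\[
U(z)=\max\big\{u(z+y+(0,s))-|y|^2/\kappa:\ y\in\R^{n+1},\ |s|\le h\big\}.
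\]
This function is semiconvex. If $z^*=z+y+(0,s)$ realizes the maximum, then $U(z)\le u(z^*)\le U(z)+\omega$, where $\omega\to0$ as $\kappa\to0$. A paraboloid touching $U$ from above at $z$ gives, by translation, one touching $u$ from above at $z^*$. By Step 1 and Alexandrov's theorem,
\[
\partial_t\beta(U)\le\Delta U+A|U_t|\chi_{\{-\omega\le U\le0\}}
\]
almost everywhere. By semiconvexity, this also holds in distributions.

For fixed $x$, each superlevel set of $U(x,\cdot)$ is a union of intervals of length at least $2h$. So it has at most $C/h$ boundary points in a bounded time interval. By the coarea formula in $t$, the last term above has local $L^1$ norm at most $C\omega/h$. Letting $\kappa\to0$ and then $h\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} I. Athanasopoulos and L. A. Caffarelli.
A theorem of real analysis and its application to free boundary problems.
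\textit{Comm. Pure Appl. Math.} 38 (1985), 499--502.

\bibitem{B} P. Bauman.
Positive solutions of elliptic equations in nondivergence form and their adjoints.
\textit{Ark. Mat.} 22 (1984), 153--173.

\bibitem{CS} L. A. Caffarelli and U. Stefanelli.
A counterexample to $C^{2,1}$ regularity for parabolic fully nonlinear equations.
\textit{Comm. Partial Differential Equations} 33 (2008), 1216--1234.

\bibitem{CMST} E. Casey, C. Mihaila, M. Soria-Carro, and C. Torres-Latorre.
A fully nonlinear parabolic segregation problem.
arXiv:2610.38480 (2026).

\bibitem{CMS} O. Chodosh, C. Mantoulidis, and F. Schulze.
Improved generic regularity of codimension-1 minimizing integral currents.
\textit{Ars Inven. Anal.} (2024).

\bibitem{DHMP} E. N. Dancer, D. Hilhorst, M. Mimura, and L. A. Peletier.
Spatial segregation limit of a competition-diffusion system.
\textit{European J. Appl. Math.} 10 (1999), 97--115.

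\bibitem{DS} D. De Silva and O. Savin.
On the parabolic boundary Harnack principle.
arXiv:2105.05692 (2021).

\bibitem{Es} L. Escauriaza.
Bounds for the fundamental solution of elliptic and parabolic equations in nondivergence form.
\textit{Comm. Partial Differential Equations} 25 (2000), 821--845.

\bibitem{E} L. C. Evans.
A chemical diffusion-reaction free boundary problem.
\textit{Nonlinear Anal.} 6 (1982), 455--466.

\bibitem{FS} E. B. Fabes and D. W. Stroock.
The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations.
\textit{Duke Math. J.} 51 (1984), 997--1016.

\bibitem{F} H. Federer.
\textit{Geometric measure theory.} Springer, New York, 1969.

\bibitem{FRS} A. Figalli, X. Ros-Oton, and J. Serra.
Generic regularity of free boundaries for the obstacle problem.
\textit{Publ. Math. Inst. Hautes \'Etudes Sci.} 132 (2020), 181--292.

\bibitem{HKM} M. Hallgren, R. Koirala, and Z. Ma.
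Structure theory of parabolic nodal and singular sets.
arXiv:2511.11570 (2025).

\bibitem{HL} Q. Han and F.-H. Lin.
Nodal sets of solutions of parabolic equations. II.
\textit{Comm. Pure Appl. Math.} 47 (1994), 1219--1238.

\bibitem{HS} R. Hardt and L. Simon.
Area minimizing hypersurfaces with isolated singularities.
\textit{J. Reine Angew. Math.} 362 (1985), 102--129.

\bibitem{KS} D. Kriventsov and M. Soria-Carro.
A parabolic free transmission problem: flat free boundaries are smooth.
arXiv:2402.16805 (2024).

\bibitem{L} G. M. Lieberman.
\textit{Second order parabolic differential equations.} World Scientific, River Edge, NJ, 1996.

\bibitem{SY} M. V. Safonov and Y. Yuan.
Doubling properties for second order parabolic equations.
\textit{Ann. of Math. (2)} 150 (1999), 313--327.

\bibitem{T} Y. Tonegawa.
On the regularity of a chemical reaction interface.
\textit{Comm. Partial Differential Equations} 23 (1998), 1181--1207.

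\bibitem{W} G. S. Weiss.
An obstacle-problem-like equation with two phases: pointwise regularity of the solution and an estimate of the Hausdorff dimension of the free boundary.
\textit{Interfaces Free Bound.} 3 (2001), 121--128.

\end{thebibliography}
\end{document}
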